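\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zm}[1]{\Z/#1\Z}
\newcommand{\rc}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Matrix Star-Triangle Relations from a Three-Term Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that Kashaev's weights for the $\mathfrak{sl}_n$ chiral
Potts models solve the matrix star--triangle relations, and we verify their
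non-degeneracy.
\end{abstract}
\maketitle

\section{Introduction}

The chiral Potts model of Baxter, Perk, and Au-Yang~\cite{BPA} solves the
star--triangle relations (STR) with rapidities on a curve of higher genus. Its
interpretation through the six-vertex model at roots of unity~\cite{BS} led to
the $\mathfrak{sl}_n$ chiral Potts models~\cite{DJMM,BKMS}, which can also be
viewed as three-dimensional lattice models~\cite{BB,KMS}. For $n\ge3$, their
integrability is usually expressed by a Yang--Baxter equation or by a star--star
relation; see~\cite{Yam} for a recent account.

Kashaev~\cite{Kas} has shown that these models do satisfy relations of
star--triangle form, provided that one of the two weights takes values in
matrices. His solution of these matrix star--triangle relations (MSTR) rests on
the evaluation of a double Fourier sum~\cite[Proposition~1]{Kas}. To evaluate
it, he extends the function field of the rapidity curve, writes a partial sum in
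terms of cyclic ${}_1\psi_1$ functions, and transforms these by a shift formula
of Kashaev, Mangazeev, and Stroganov~\cite{KMS}. A scalar factor remains. It is
found by computing its $N$-th power from a product formula of~\cite{KMS} and
then fixing a root of unity. We know of no other proof for general $n$.

For $n=2$ there is an older, elementary method. Au-Yang and Perk~\cite{AP} proved
the STR by showing that its two sides, after a Fourier transformation, obey the
same recurrences; see also~\cite[Appendix~B]{Zha}. The scalar factor was
determined by Matveev and Smirnov~\cite{MS}, who took determinants; see
also~\cite{Bax}.

Here we give a proof by recurrences for all $n$. With the help of two auxiliary
functions, we characterize Kashaev's summand by $2n$ three-term linear
relations. The Fourier transformation preserves the form of these relations, and
this evaluates the sum up to a scalar. The scalar is then obtained by
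multiplying three matrix weights in two ways. No hypergeometric identity, field
extension, or $N$-th power formula is needed. The results are
Propositions~\ref{prop:duality} and~\ref{prop:mstr}; the latter includes the
non-degeneracy conditions, which were left unverified in~\cite{Kas}. The weights,
the twisted group algebra, and its matrix realizations are taken from~\cite{Kas},
and the idea of comparing recurrences from~\cite{AP}. The linear system and the
treatment of the scalar appear to be new.

\section{The matrix star--triangle relations with scalar $w$-weights}

The MSTR of~\cite[Section~2]{Kas} involve two finite sets $A$ and $B$ of vector
spaces. We need only the case where the spaces in $A$ are one-dimensional, and we
index them by a finite set $G$.

\begin{definition}\label{def:mstr}
Let $B$ be a finite set of complex vector spaces with
$\sum_{b\in B}(\dim b)^2=|G|$, and put $\mathcal E=\prod_{b\in B}\End(b)$.
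Scalars $W_{x,y}(p,q)$ and elements $V_y(p,q)\in\mathcal E$, where $x,y\in G$,
\emph{solve the MSTR} if
\begin{equation}\label{eq:mstr}
\sum_{m\in G}W_{x,m}(p,q)\,V_m(p,r)\,W_{m,y}(q,r)
=V_x(q,r)\,W_{x,y}(p,r)\,V_y(p,q),
\end{equation}
and if the following conditions hold for generic rapidities:
\begin{enumerate}
\item[(i)] the matrix $W=(W_{x,y})$ is invertible, and neither $W$ nor $W^{-1}$
has a zero entry;
\item[(ii)] each $V_y$ is invertible, and both $\{V_y\}_{y\in G}$ and
$\{V_y^{-1}\}_{y\in G}$ are bases of $\mathcal E$.\hfill$\diamond$
\end{enumerate}
\end{definition}

\begin{remark}
In the notation of~\cite{Kas}, the weights $w$ and $\dot w$ are the entries of $W$
and $W^{-1}$, and the $v_{b,a}$ are the components of the $V_y$. The map
$\widetilde v_{b,a}$ is the functional $\phi\otimes u\mapsto\phi(v_{b,a}u)$ on
$b^*\otimes b$. Hence the dual maps $\overline v_{b,a}$ exist exactly when the
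$V_y$ are linearly independent, and likewise for the inverses. Thus (i) and (ii)
are the invertibility and dual-basis conditions of~\cite{Kas}.\hfill$\diamond$
\end{remark}

\section{Solutions of the MSTR for the $\mathfrak{sl}_n$ chiral Potts models}

Let $n,N\ge2$, and let $\omega\in\C$ be a primitive $N$-th root of unity.
Coordinates are indexed by $\zm n$. We write $\epsilon_i$ for the standard basis
vectors of $\Z^n$, and $(\partial x)_i=x_{i+1}-x_i$. The spins take values in
\[
G=(\zm N)^n/\langle(1,\dots,1)\rangle,\qquad M=|G|=N^{n-1}.
\]
This group carries the bicharacter
\[
\chi(x,y)=\omega^{\sum_i x_i(y_{i+1}-y_i)},
\]
which is non-degenerate because $\partial y\equiv0\pmod N$ only when $y=0$ in $G$.
The vectors $\theta_i=-(\epsilon_1+\dots+\epsilon_i)$, $0\le i<n$, generate $G$.
We have $\theta_0=0$ and, for all $i\in\zm n$,
\begin{equation}\label{eq:theta}
\partial\theta_i=\epsilon_i-\epsilon_0,\qquad
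\chi(x,\theta_i)=\omega^{x_i-x_0},\qquad
\chi(\theta_i,x)=\omega^{x_1-x_{i+1}}.
\end{equation}

\subsection{The rapidity curve}
Choose matrices $K_i\in SL_2(\C)$, with $K_0$ the identity, and numbers
$\kappa_i$ satisfying
\[
\kappa_i^N=(K_{i+1})_{1,1}(K_i)_{2,2}-(K_{i+1})_{1,2}(K_i)_{2,1}\ne0,
\qquad i\in\zm n.
\]
The rapidity curve $\rc\subset\mathbb P^{2n-1}$ of~\cite{BKMS} consists of the
points $p=(p_i^+,p_i^-)_{i\in\zm n}$ such that
\[
\begin{pmatrix}(p_i^+)^N\\(p_i^-)^N\end{pmatrix}
=K_i\begin{pmatrix}(p_0^+)^N\\(p_0^-)^N\end{pmatrix},\qquad i\in\zm n.
\]
As in~\cite{Kas}, we take $\rc$ to be irreducible, so that it has a function
field; see Remark~\ref{rem:reducible} for the other case. We identify points of
$\rc$ with vectors representing them.

For arbitrary $p,q\in\C^{2n}$ and $a\in\Z$, put
\begin{equation}\label{eq:bracket}
[p,q]_i(a)=p_i^+q_i^--\omega^{-a}p_i^-q_i^+,\qquad
\Delta_i(p,q)=\prod_{a=0}^{N-1}[p,q]_i(a)=(p_i^+q_i^-)^N-(p_i^-q_i^+)^N.
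\end{equation}
Call the pair $(p,q)$ \emph{admissible} if $\Delta_i(p,q)$ is non-zero and
independent of $i$. Define the \emph{dual vector} $\hat p$ by
\begin{equation}\label{eq:hat}
\hat p_i^+=p_i^-/\kappa_i,\qquad \hat p_i^-=p_{i+1}^+.
\end{equation}
For $p,q\in\rc$, multiplicativity of $2\times2$ determinants gives
\[
\Delta_i(p,q)=\Delta_0(p,q),\qquad \Delta_i(\hat p,\hat q)=-\Delta_0(p,q).
\]
So both $(p,q)$ and $(\hat p,\hat q)$ are admissible whenever
$\Delta_0(p,q)\ne0$, which holds generically.

\subsection{Weights and dual weights}
For an admissible pair and $d\in\Z^n$, let
\[
\Pi_d(p,q)=\prod_{i\in\zm n}\ \prod_{a=0}^{d_i-1}[p,q]_i(a),
\]
where, for $d_i<0$, the inner product means
$\prod_{a=d_i}^{-1}[p,q]_i(a)^{-1}$. Then $\Pi_d\ne0$ and
\begin{equation}\label{eq:Pi}
\Pi_{d+\epsilon_i}=[p,q]_i(d_i)\,\Pi_d,\qquad
\Pi_{d+N\epsilon_i}=\Delta_0\,\Pi_d.
\end{equation}
The components of $\partial x$ add up to zero. By the second relation, therefore,
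$\Pi_{\partial x+d}$ depends only on $d$ and on the class of $x$ in $G$. We set
\begin{equation}\label{eq:weights}
c_x(p,q)=\Pi_{\partial x}(p,q),\qquad
\hat c_x(p,q)=c_x(\hat p,\hat q)\big|_{\omega\to\omega^{-1}},\qquad
W_{x,y}=c_{y-x}\,\chi(x,y-x).
\end{equation}
These are homogeneous of degree zero in $p$ and in $q$, so they are rational
functions on $\rc^2$. If no coordinate of $p$ vanishes, they are regular at
$q=p$, with
\begin{equation}\label{eq:diag}
c_x(p,p)=\hat c_x(p,p)=\delta_{x,0}.
\end{equation}
To see this, take $0\le x_i<N$. The brackets in the denominator then have
$-N<a<0$ and do not vanish at $q=p$. For $x\neq0$, some $(\partial x)_i$ is
positive, and the numerator contains $[p,p]_i(0)=0$.

\begin{remark}
These are the weights of~\cite{Kas}. There $c_x$ is written as
$\prod_i\tau_i^{d_i}(\rho_i;\omega^{-1})_{d_i}$ and $\hat c_x$ as
$\prod_i\hat\tau_i^{d_i}(\hat\rho_i;\omega)_{d_i}$, with $d=\partial x$ and
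\[
\tau_i(1-\rho_i\omega^{-a})=\frac{p_i^+q_i^--\omega^{-a}p_i^-q_i^+}{p_0^+q_0^-},
\qquad
\hat\tau_i(1-\hat\rho_i\omega^{a})
=\frac{\hat p_i^+\hat q_i^--\omega^{a}\hat p_i^-\hat q_i^+}{p_0^-q_0^+}.
\]
The denominators cancel because $\sum_id_i=0$.\hfill$\diamond$
\end{remark}

\subsection{Fourier duality}
Given pairwise admissible $p,q,r$, define a function $F=F_{p,q,r}$ on $G^2$ by
\begin{equation}\label{eq:F}
F(k,l)=\chi(k,l)\,\frac{c_k(p,q)\,c_l(q,r)}{c_{k+l}(p,r)}.
\end{equation}
Since $\chi(x,m-x)\chi(m,y-m)=\chi(x,y-x)\chi(m-x,y-m)$, it collects the three
scalar weights in~\eqref{eq:mstr}:
\begin{equation}\label{eq:C}
\frac{W_{x,m}(p,q)\,W_{m,y}(q,r)}{W_{x,y}(p,r)}=F(m-x,y-m).
\end{equation}
For any $f\colon G^2\to\C$, we use the Fourier transform
\begin{equation}\label{eq:fourier}
\widetilde f(y,x)=\frac1M\sum_{k,l\in G}\frac{\chi(x,k)}{\chi(y,l)}\,f(k,l).
\end{equation}
By~\eqref{eq:C}, the double sum called $\calK_{x,y}$ in~\cite{Kas} is
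$\widetilde F(y,x)$. Fix any point $o\in\rc$ and put
\[
\lambda(p,q,r)=\widetilde F_{p,q,r}(0,0),\qquad \gamma(p,q)=\lambda(p,q,o).
\]

\begin{proposition}[{\cite[Proposition~1]{Kas}}]\label{prop:duality}
For all $x,y\in G$, the following identity holds in $\C(\rc^3)$:
\begin{equation}\label{eq:duality}
\widetilde F(y,x)=\frac{\gamma(p,q)\,\gamma(q,r)}{\gamma(p,r)}\;
\frac{\hat c_y(p,q)\,\hat c_x(q,r)}{\chi(y,x)\,\hat c_{x+y}(p,r)}.
\end{equation}
\end{proposition}

The second fraction is $\widehat F(y,x)$, where $\widehat F$ is obtained from $F$
by the substitution
\begin{equation}\label{eq:subst}
(p,q,r,\omega)\mapsto(\hat p,\hat q,\hat r,\omega^{-1}).
\end{equation}
We show first that $\widetilde F$ is proportional to $\widehat F$, and then
determine the factor.

\subsection{A three-term linear system}
Relabel the $2n$ coordinates of a vector $p$ by the pairs $(i,j)$ with
$j\in\{i,i+1\}$:
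\[
p_{i,i}=p_i^+,\qquad p_{i,i+1}=p_i^-.
\]

\begin{lemma}\label{lem:system}
Let $p,q,r\in\C^{2n}$ be pairwise admissible, and fix $s\in\zm n$. A function
$f\colon G^2\to\C$ is a scalar multiple of $F$ if and only if there are functions
$\varphi,\psi\colon G^2\to\C$ such that
\begin{equation}\label{eq:system}
r_{i,j}\,\omega^{l_j-l_s}\,\varphi(k+\theta_i,l)
+p_{i,j}\,\omega^{k_s-k_j}\,\psi(k,l+\theta_i)=q_{i,j}\,f(k,l)
\end{equation}
for all $k,l\in G$, $i\in\zm n$, and $j\in\{i,i+1\}$.
\end{lemma}

\begin{proof}
Fix $k,l,i$, and put $d=\partial k$ and $e=\partial l$. In terms of
\[
\alpha=\omega^{l_{i+1}-l_s}\varphi(k+\theta_i,l),\qquad
\beta=\omega^{k_s-k_i}\psi(k,l+\theta_i),
\]
the equations for $j=i$ and $j=i+1$ read
\[
\omega^{-e_i}r_i^+\alpha+p_i^+\beta=q_i^+f(k,l),\qquad
r_i^-\alpha+\omega^{-d_i}p_i^-\beta=q_i^-f(k,l).
\]
Their determinant is $-[p,r]_i(d_i+e_i)\ne0$. By Cramer's rule, they are
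equivalent to
\begin{equation}\label{eq:cramer}
\alpha=\frac{[p,q]_i(d_i)}{[p,r]_i(d_i+e_i)}\,f(k,l),\qquad
\beta=\frac{[q,r]_i(e_i)}{[p,r]_i(d_i+e_i)}\,f(k,l).
\end{equation}
Let $P(d,e)=\Pi_d(p,q)\Pi_e(q,r)/\Pi_{d+e}(p,r)$, so that
$F(k,l)=\chi(k,l)P(d,e)$. By~\eqref{eq:Pi}, the two fractions
in~\eqref{eq:cramer} are $P(d+\epsilon_i,e)/P(d,e)$ and
$P(d,e+\epsilon_i)/P(d,e)$. Consider the nowhere vanishing functions on $G^2$
\[
\varphi_0(k,l)=\omega^{l_s-l_1}\chi(k,l)P(\partial k+\epsilon_0,\partial l),\qquad
\psi_0(k,l)=\omega^{k_0-k_s}\chi(k,l)P(\partial k,\partial l+\epsilon_0).
\]
By~\eqref{eq:theta}, the values of $\alpha$ and $\beta$ for these functions are
$\chi(k,l)P(d+\epsilon_i,e)$ and $\chi(k,l)P(d,e+\epsilon_i)$. Hence the whole
system~\eqref{eq:system} is equivalent to
\[
\frac{\varphi}{\varphi_0}(k+\theta_i,l)=\frac fF(k,l)
=\frac{\psi}{\psi_0}(k,l+\theta_i)\qquad\text{for all }k,l,i.
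\]
If $f/F$ is constant, these equations are solved by multiples of $\varphi_0$ and
$\psi_0$. Conversely, suppose that they hold. Taking $i=0$ shows that the three
ratios are the same function. This function is then invariant under a shift of
either argument by any $\theta_i$, so it is constant.
\end{proof}

The equations~\eqref{eq:system} can be pictured as the edges of a $2n$-gon whose
vertices are labelled alternately by $i$ and by $j$. We have just solved them in
pairs with a common $i$. After the Fourier transformation, they are solved in
pairs with a common $j$.

\begin{lemma}\label{lem:projective}
For pairwise admissible $p,q,r\in\rc$, we have
$\widetilde F=\lambda(p,q,r)\widehat F$ and $\lambda(p,q,r)\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:system}, the system~\eqref{eq:system} with $s=1$ has a solution
with $f=F$. By~\eqref{eq:theta}, the powers of $\omega$ in it are
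$\omega^{l_j-l_1}=\chi(\theta_{j-1},l)^{-1}$ and
$\omega^{k_1-k_j}=\chi(\theta_{j-1},k)$. The transformation~\eqref{eq:fourier}
turns these characters into shifts by $\theta_{j-1}$, and the shifts by
$\theta_i$ into the characters $\chi(x,\theta_i)^{-1}$ and $\chi(y,\theta_i)$:
\[
r_{i,j}\,\omega^{x_0-x_i}\,\widetilde\varphi(y+\theta_{j-1},x)
+p_{i,j}\,\omega^{y_i-y_0}\,\widetilde\psi(y,x+\theta_{j-1})
=q_{i,j}\,\widetilde F(y,x).
\]
Replace $(i,j)$ by $(j,i+1)$, which permutes the $2n$ pairs. We obtain, for
$j\in\{i,i+1\}$,
\[
r_{j,i+1}\,\omega^{-(x_j-x_0)}\,\widetilde\varphi(y+\theta_i,x)
+p_{j,i+1}\,\omega^{-(y_0-y_j)}\,\widetilde\psi(y,x+\theta_i)
=q_{j,i+1}\,\widetilde F(y,x).
\]
By~\eqref{eq:hat}, $p_{i,i+1}=\kappa_i\hat p_{i,i}$ and
$p_{i+1,i+1}=\hat p_{i,i+1}$, and the same holds for $q$ and $r$. After dividing
the equation with $j=i$ by $\kappa_i$, we therefore have exactly the
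system~\eqref{eq:system} for the data $(\hat p,\hat q,\hat r,\omega^{-1})$
of~\eqref{eq:subst}, with $s=0$ and $(k,l)=(y,x)$. By Lemma~\ref{lem:system},
$\widetilde F$ is a multiple of $\widehat F$. The factor is $\lambda(p,q,r)$
because $\widehat F(0,0)=1$, and it is non-zero because the Fourier
transformation is injective.
\end{proof}

\subsection{Composition law}
Following~\cite{Kas}, let $\calA$ be the algebra with basis $\{R_x\}_{x\in G}$ and
product $R_xR_y=\chi(x,y)R_{x+y}$. It is associative because $\chi$ is a
bicharacter, and $R_0=1$. For admissible $p,q\in\rc$, put
\begin{equation}\label{eq:U}
U_y(p,q)=\sum_{x\in G}\chi(x,y)\chi(x,x)\,\hat c_x(p,q)\,R_x .
\end{equation}
Fourier inversion gives
\begin{equation}\label{eq:Uinv}
\frac1M\sum_{m\in G}\frac{U_m(p,q)}{\chi(x,m)}=\chi(x,x)\,\hat c_x(p,q)\,R_x.
\end{equation}
As no $\hat c_x(p,q)$ vanishes, the $U_m(p,q)$ form a basis of $\calA$.

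\begin{lemma}\label{lem:composition}
For pairwise admissible $p,q,r\in\rc$ and all $x,y\in G$,
\begin{equation}\label{eq:composition}
\sum_{m\in G}F_{p,q,r}(m-x,y-m)\,U_m(p,r)=\lambda(p,q,r)\,U_x(q,r)\,U_y(p,q).
\end{equation}
\end{lemma}

\begin{proof}
Inverting~\eqref{eq:fourier} and using Lemma~\ref{lem:projective}, we have
\[
F(m-x,y-m)=\frac\lambda M\sum_{u,z\in G}
\frac{\chi(u,x)\chi(z,y)}{\chi(u+z,m)}\;
\frac{\hat c_z(p,q)\,\hat c_u(q,r)}{\chi(z,u)\,\hat c_{u+z}(p,r)}.
\]
By~\eqref{eq:Uinv}, the left-hand side of~\eqref{eq:composition} is thus
\[
\lambda\sum_{u,z\in G}\chi(u,x)\chi(z,y)\,\hat c_u(q,r)\,\hat c_z(p,q)\,
\frac{\chi(u+z,u+z)}{\chi(z,u)}R_{u+z}.
\]
The last fraction times $R_{u+z}$ equals $\chi(u,u)\chi(z,z)R_uR_z$, so the sum
factors into $U_x(q,r)U_y(p,q)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:duality}}
\begin{proof}
In view of Lemma~\ref{lem:projective}, it is enough to show that
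\begin{equation}\label{eq:cocycle}
\lambda(p,q,r)\,\lambda(p,r,o)=\lambda(p,q,o)\,\lambda(q,r,o)
\end{equation}
for all pairwise admissible $p,q,r,o\in\rc$. Here we let $o$ vary as well.
Expand the product
\[
U_0(r,o)\,U_0(q,r)\,U_0(p,q)
\]
in the basis $\{U_m(p,o)\}$, and let $t$ be the coefficient of $U_0(p,o)$. We
compute $t$ by applying~\eqref{eq:composition} twice, starting either with the
two right factors or with the two left factors:
\begin{align*}
\lambda(p,q,r)\,\lambda(p,r,o)\,t&=\sum_{m\in G}F_{p,q,r}(m,-m)\,F_{p,r,o}(0,m),\\
\lambda(q,r,o)\,\lambda(p,q,o)\,t&=\sum_{m\in G}F_{q,r,o}(-m,m)\,F_{p,q,o}(m,0).
\end{align*}
In the second line, the intermediate element is $U_{-m}(q,o)$.
By~\eqref{eq:F}, the two sums agree term by term. Both are equal to
\[
S=\sum_{m\in G}\frac{c_m(p,q)\,c_{-m}(q,r)\,c_m(r,o)}{\chi(m,m)\,c_m(p,o)}.
\]
By~\eqref{eq:diag}, $S=1$ at generic points of the diagonal $q=r$. So $S$, and
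with it $t$, is non-zero on a dense open subset of the irreducible variety
$\rc^4$, and~\eqref{eq:cocycle} holds there. By continuity, it holds for all
pairwise admissible quadruples.
\end{proof}

\begin{remark}
Comparing the two expansions for general spins gives a star--star
relation~\cite{BB,KMS}. We have used only the case of four equal boundary spins,
where the two stars visibly coincide.\hfill$\diamond$
\end{remark}

\begin{remark}\label{rem:reducible}
Identity~\eqref{eq:cocycle}, and hence~\eqref{eq:duality}, also holds for
pairwise admissible points of a reducible curve. Indeed, when the $2n$ rows of
the $K_i$ are pairwise non-proportional, $\rc$ is a smooth complete intersection
and so is irreducible. Any quadruple is a limit of quadruples on such curves:
perturb the $K_i$, keep the coordinates with index $0$ fixed, and choose nearby
$N$-th roots for the others.\hfill$\diamond$
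\end{remark}

\subsection{Construction of the matrix weights}
Define
\begin{equation}\label{eq:V}
V_y=\gamma\,U_y=\sum_{x\in G}\chi(x,y)\chi(x,x)\,\gamma\,\hat c_x\,R_x .
\end{equation}

\begin{proposition}\label{prop:mstr}
There is an isomorphism $\calA\simeq\prod_{b\in B}\End(b)$, where $B$ consists of
one space of dimension $N^{(n-1)/2}$ for odd $n$, and of $N$ spaces of dimension
$N^{(n-2)/2}$ for even $n$. Under this isomorphism, the
weights~\eqref{eq:weights} and~\eqref{eq:V} solve the MSTR in the sense of
Definition~\ref{def:mstr}.
\end{proposition}

\begin{proof}
We proceed in three steps.

\smallskip\noindent\emph{Step 1: the MSTR identity.}
Multiply~\eqref{eq:composition} by $\gamma(p,r)W_{x,y}(p,r)$.
By~\eqref{eq:C} and~\eqref{eq:cocycle}, the result is~\eqref{eq:mstr}, as an
identity in $\calA$.

\smallskip\noindent\emph{Step 2: the blocks.}
This step follows~\cite{Kas} and produces the same matrices. Put
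$\eta=(\sqrt\omega)^{N-1}$ and $T_i=\eta R_{\epsilon_i}$ for $1\le i<n$. From
$\chi(\epsilon_i,\epsilon_j)=\omega^{\delta_{j,i+1}-\delta_{j,i}}$ we get
$R_{\epsilon_i}^a=\omega^{-\binom a2}R_{a\epsilon_i}$ and
\begin{equation}\label{eq:T}
T_i^N=1,\qquad T_iT_{i+1}=\omega T_{i+1}T_i,\qquad
T_iT_j=T_jT_i\quad(|i-j|>1).
\end{equation}
For $x_0=0$ and $0\le x_i<N$, we also get
\[
R_x=\eta^{-\sum_ix_i}\,\omega^{\sum_i\binom{x_i}2}\,
T_{n-1}^{x_{n-1}}\cdots T_1^{x_1}.
\]
So the $T_i$ generate $\calA$. The relations~\eqref{eq:T} are defining relations,
since they reduce every word to a multiple of one of these $M$ ordered monomials.

Let $g=\lfloor(n-1)/2\rfloor$. On $(\C^N)^{\otimes g}$, let $X_j$ and $Y_j$ be the
clock and shift matrices of the $j$-th factor, with $X_jY_j=\omega Y_jX_j$, and
let $X_0=1$. The relations~\eqref{eq:T} are satisfied by
\[
T_{2j-1}\mapsto X_jX_{j-1}^{-1},\quad T_{2j}\mapsto Y_j\quad(1\le j\le g),\qquad
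T_{n-1}\mapsto\omega^\nu X_g^{-1}\quad\text{for even }n.
\]
This defines one module $B_0$ for odd $n$, and modules $B_\nu$, $\nu\in\zm N$, for
even $n$. They are irreducible, because the image of $\calA$ contains every $X_j$
and $Y_j$. For even $n$ they are pairwise non-isomorphic, because
$T_1T_3\cdots T_{n-1}$ acts on $B_\nu$ by $\omega^\nu$. Hence $\calA$ maps onto
$\prod_\nu\End(B_\nu)$. Both algebras have dimension $M$, so the map is an
isomorphism.

\smallskip\noindent\emph{Step 3: non-degeneracy.}
We obtain inversion relations in the usual way, by setting $r=p$
(cf.~\cite[Section~5]{Bax}). For generic $p$, equation~\eqref{eq:diag} gives
$F_{p,p,o}(k,l)=\delta_{k,0}$, and hence $\gamma(p,p)=1$. It follows that
$V_y(p,p)=1$ and $W_{x,y}(p,p)=\delta_{x,y}$. At $r=p$, the
identity~\eqref{eq:mstr} therefore becomes
\[
\sum_{m\in G}W_{x,m}(p,q)\,W_{m,y}(q,p)=\delta_{x,y}\,V_x(q,p)\,V_x(p,q).
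\]
For $x=y$, the left-hand side is the scalar
\[
D(p,q)=\sum_{m\in G}\frac{c_m(p,q)\,c_{-m}(q,p)}{\chi(m,m)}.
\]
It does not depend on $x$, and it is generically non-zero because $D(p,p)=1$.
Thus
\[
W(p,q)^{-1}=\frac{W(q,p)}{D(p,q)},\qquad V_x(p,q)^{-1}=\frac{V_x(q,p)}{D(p,q)}.
\]
For generic rapidities, no entry of $W$ vanishes, the $U_y$ form a basis of
$\calA$, and $\gamma\ne0$ by Lemma~\ref{lem:projective}. Applying this to both
$(p,q)$ and $(q,p)$ proves (i) and (ii).
\end{proof}

\end{document}
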